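\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\zbar}{\overline{z}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Increments and nonlinear Beltrami equations]
{Nonlinear Beltrami equations, roots of increments and bounds for the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\frenchspacing

\begin{abstract}
We give short proofs of the Jacobian bounds and the Schauder estimates of Astala, Clop, Faraco, J\"a\"askel\"ainen and Koski for nonlinear Beltrami equations. The two results follow, independently of each other, from Morrey's classical energy estimate applied to the increments of a solution and to their roots.
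\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this note is the nonlinear Beltrami equation
\begin{equation}\label{eq}
f_{\zbar}(z) = \cH(z, f_z(z)) \qquad \text{for a.e. } z\in\Omega,
\end{equation}
in an open set $\Omega\subset\C$. For its place in the theory of planar elliptic systems see \cite{AIM, AIS}. We fix $\alpha\in(0,1)$ and $k=\frac{K-1}{K+1}\in[0,1)$, and work with structure functions such that
\begin{equation}\label{H}
\begin{aligned}
&|\cH(z_1,\xi_1)-\cH(z_2,\xi_2)| \leq L\,|z_1-z_2|^\alpha\bigl(|\xi_1|+|\xi_2|\bigr)+k\,|\xi_1-\xi_2|,\\
&\cH(z_1,0)=0
\end{aligned}
\end{equation}
for $z_1,z_2\in\Omega$ and $\xi_1,\xi_2\in\C$. If $\Omega$ is unbounded, we ask for \eqref{H} only on its bounded open subsets $\Omega'$, with $L=L(\Omega')$. Every $W^{1,2}_{\loc}$-solution satisfies $|f_{\zbar}|\leq k|f_z|$, so the homeomorphic ones are $K$-quasiconformal.

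Our main aim is a direct proof of the following result of Astala, Clop, Faraco, J\"a\"askel\"ainen and Koski \cite[Theorem 1.1]{ACFJK}, which is used in the study of families of quasiconformal maps in \cite{ACFJ}.

\begin{thm}\label{Jac}
Assume \eqref{H}, and let $f\in W^{1,2}_{\loc}(\Omega,\C)$ be a homeomorphic solution of \eqref{eq}. Then $f\in C^1(\Omega,\C)$ and $J(z,f)>0$ at every $z\in\Omega$.

If $\Omega=\C$, $f(0)=0$ and $f(1)=1$, then for each $0<R_0<\infty$
$$
\inf_{z\in\D(0,R_0)}J(z,f)\geq c>0,
$$
where $c$ depends only on $K$, $\alpha$, $R_0$ and $L(\D(0,2R_0))$.
\end{thm}

The proof in \cite{ACFJK} has three stages. Schauder estimates are established first. Then a nonlinear Beltrami equation satisfying \eqref{H} is constructed for $f^{-1}$, so that the estimates apply to the inverse too. The uniform bound is finally obtained by compactness.

We need none of these stages. Since $f$ is injective, the increment $f(z+h)-f(z)$ has no zeros, and hence it has roots of every order. Morrey's H\"older estimate, applied to a root of high order, gives
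$$
\frac{f(z+2h)-f(z+h)}{f(z+h)-f(z)}=1+O(|h|^\beta)
$$
for some $\beta>0$. Halving $h$ repeatedly, one writes $\partial_x f$ as a difference quotient times a convergent infinite product. This yields at once the continuity of the derivative, its non-vanishing, and a lower bound which is polynomial in $L$.

\medskip

The same estimate of Morrey also gives a short proof of the Schauder estimates \cite[Theorem 1.2]{ACFJK}.

\begin{thm}\label{schauder}
Assume \eqref{H}, and let $f\in W^{1,2}_{\loc}(\Omega,\C)$ solve \eqref{eq}. If $0<\gamma\leq\alpha$ and $\gamma<\frac1K$, then $f\in C^{1,\gamma}_{\loc}(\Omega,\C)$. Moreover, for $\D(\omega,2R)\Subset\Omega$,
\begin{equation}\label{norm}
\|Df\|_{L^\infty(\D(\omega,R))}+R^\gamma\,[Df]_{C^\gamma(\D(\omega,R))}\leq \frac{C}{R}\,\|Df\|_{L^2(\D(\omega,2R))},
\end{equation}
where $C$ depends only on $K$, $\gamma$ and $LR^\alpha$.
\end{thm}

In \cite{ACFJK} one freezes the coefficients, solves a nonlinear Riemann--Hilbert problem for the frozen equation, and improves the regularity in several rounds. Here there is no comparison problem, and a single iteration suffices. The restriction $\gamma<\frac1K$ was later relaxed in \cite{ACFJK2}, and Huang and Zhu \cite{HZ} found the sharp exponent in the autonomous case. We do not address these refinements, nor the case of $\cH$ being $C^1$ in $\xi$ \cite[Theorem 1.3]{ACFJK}.

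\medskip

The closest earlier argument is the one for autonomous equations in \cite[Proposition 2.1 and Theorem 3.3]{ACFJK}; see also \cite{HM}. There the increments are quasiregular, and their lack of zeros is passed to the derivative by Sto\"ilow factorisation and Hurwitz's theorem. When $\cH$ depends on $z$ the increments need not be quasiregular, and taking roots is our substitute for that step.

The individual devices are classical. Lemma~\ref{decay} is Morrey's argument \cite{Mor}, with an error term as in Nirenberg \cite{Nir}. Small powers of a solution without zeros are familiar from Moser's proof of Harnack's inequality \cite{Mos}. Deducing differentiability from the ratios of adjacent increments is an idea from the theory of quasisymmetric maps of the line, see Carleson \cite{Car}. Finite differences are also a standard way to treat H\"older coefficients, see, e.g., \cite{Min}.

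Section~\ref{basic} contains the common estimates. Theorem~\ref{schauder} is proved in Section~\ref{schaudersec} and Theorem~\ref{Jac} in Section~\ref{Jacsec}, which does not depend on Section~\ref{schaudersec}.

\section{Estimates of Schauder type}

\subsection{Increments and integral estimates}\label{basic}

We write $\D=\D(0,1)$ and use the operator norm $|Dw|=|w_z|+|w_{\zbar}|$. Recall that $J(z,w)=|w_z|^2-|w_{\zbar}|^2$.

We will use Campanato's criterion \cite[Chapter III, Theorem 1.2]{Gia}: if $0<\gamma<1$, $v\in L^2(\D(\omega,2R))$ and
\begin{equation}\label{camp}
\fint_{\D(a,r)}\Bigl|v-\fint_{\D(a,r)}v\Bigr|^2\leq M^2r^{2\gamma}\qquad\text{for } a\in\D(\omega,R),\ 0<r\leq R,
\end{equation}
then $v$ has a representative with $[v]_{C^\gamma(\D(\omega,R))}\leq C(\gamma)M$.

Let $f$ solve \eqref{eq}, and put $\Delta_hf(z)=f(z+h)-f(z)$. Adding and subtracting $\cH(z+h,f_z(z))$, we see from \eqref{H} that
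\begin{equation}\label{incr}
|(\Delta_hf)_{\zbar}|\leq k\,|(\Delta_hf)_z|+2L\,|h|^\alpha|f_z|\qquad\text{a.e.}
\end{equation}
Apart from $|f_{\zbar}|\leq k|f_z|$, this is all that we will use of the equation. Inequalities of this form are handled by the next lemma.

\begin{lem}\label{decay}
Let $0<\delta<\frac1K$ and $\D_r=\D(a,r)$. Suppose that $w\in W^{1,2}(\D_R,\C)$ satisfies $|w_{\zbar}|\leq k|w_z|+\sigma$ a.e., where $0\leq\sigma\in L^2(\D_R)$. Then for $0<r\leq R/2$
$$
\|Dw\|_{L^2(\D_r)}\leq C(K,\delta)\left[\Bigl(\frac rR\Bigr)^{\delta}\,\frac{\|w\|_{L^2(\D_R)}}{R}+\sup_{r\leq s\leq R}\Bigl(\frac rs\Bigr)^{\delta}\|\sigma\|_{L^2(\D_s)}\right].
$$
\end{lem}

\begin{proof}
By scaling, let $a=0$ and $R=1$. Fix $\lambda\in(\delta,\frac1K)$ and set
$$
E(s)=\int_{\D_s}|Dw|^2,\qquad S=\sup_{r\leq s\leq1}s^{-\delta}\|\sigma\|_{L^2(\D_s)}.
$$
The hypothesis gives $|w_z|-|w_{\zbar}|\geq\frac1K|Dw|-2\sigma$. Multiplying by $|Dw|$ and using Young's inequality, we get
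\begin{equation}\label{dist}
\lambda|Dw|^2\leq J(z,w)+C\sigma^2 .
\end{equation}
Take a cutoff $\eta\in C_0^\infty(\D)$ with $0\leq\eta\leq1$ and $\eta=1$ on $\D_{1/2}$. Integration by parts gives $\int\eta^2J(z,w)\leq C\int\eta\,|w|\,|Dw|$. With \eqref{dist}, this yields the Caccioppoli inequality
\begin{equation}\label{cacc}
E(\tfrac12)\leq C\bigl(\|w\|_{L^2(\D)}^2+S^2\bigr).
\end{equation}

Next, expand $w(se^{i\varphi})=\sum c_ne^{in\varphi}$. By Green's formula, for a.e. $s$,
$$
\int_{\D_s}J(z,w)=\pi\sum n|c_n|^2\leq\pi\sum n^2|c_n|^2=\frac12\int_0^{2\pi}|\partial_\varphi w|^2\,d\varphi\leq\frac s2\,E'(s).
$$
Thus \eqref{dist} gives $\lambda E(s)\leq\frac s2E'(s)+CS^2s^{2\delta}$ for a.e. $s\in(r,1)$, that is,
$$
\bigl(s^{-2\lambda}E(s)\bigr)'\geq-CS^2s^{2\delta-2\lambda-1}.
$$
Integrating from $r$ to $\frac12$, we find $E(r)\leq Cr^{2\lambda}E(\frac12)+CS^2r^{2\delta}$. The claim now follows from \eqref{cacc}.
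\end{proof}

\begin{cor}\label{holder}
Let $g,w\in W^{1,2}(\D,\C)$ be continuous, with $|g|\leq1$, $|w|\leq1$ and
$$
|g_{\zbar}|\leq k|g_z|,\qquad |w_{\zbar}|\leq k|w_z|+B|g_z|\qquad\text{a.e.}
$$
If $0<\delta<\frac1K$, then $|w(z)-w(0)|\leq C(K,\delta,B)\,|z|^\delta$ for $|z|<\frac18$.
\end{cor}

\begin{proof}
Let $|a|<\frac18$. Lemma~\ref{decay} for $g$ in $\D(a,\frac12)$, with $\sigma=0$, gives $\|Dg\|_{L^2(\D(a,s))}\leq Cs^\delta$ for $s\leq\frac14$. The lemma for $w$ in $\D(a,\frac14)$, with $\sigma=B|g_z|$, then gives $\|Dw\|_{L^2(\D(a,r))}\leq Cr^\delta$ for $r\leq\frac18$. By Poincar\'e's inequality, $w$ satisfies \eqref{camp} with $\omega=0$, $R=\frac18$ and $\gamma=\delta$.
\end{proof}

\subsection{Schauder estimates without freezing}\label{schaudersec}

\begin{proof}[Proof of Theorem~\ref{schauder}]
Fix $\delta\in(\gamma,\frac1K)$ and $a\in\D(\omega,R)$. For $\D_r=\D(a,r)$, $0<r\leq R$, set
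$$
A_r=\fint_{\D_r}Df,\qquad e(r)=\Bigl(\fint_{\D_r}|Df-A_r|^2\Bigr)^{1/2},\qquad m(r)=\Bigl(\fint_{\D_r}|Df|^2\Bigr)^{1/2}.
$$

\noindent{\em Step 1. Decay of the oscillation.}\quad
Let $4r\leq s\leq R$ and $|h|<2r$. In $\D_{s/2}$ consider
$$
w(z)=\Delta_hf(z)-A_sh=\int_0^1\bigl(Df(z+th)-A_s\bigr)h\,dt .
$$
We have $\|w\|_{L^2(\D_{s/2})}\leq Crs\,e(s)$. By \eqref{incr}, Lemma~\ref{decay} applies to $w$ with $\sigma=2L|h|^\alpha|f_z|$, and so
$$
\|\Delta_hDf\|_{L^2(\D_r)}\leq C\Bigl(\frac rs\Bigr)^\delta r\,e(s)+CLr^\alpha s\,m(s).
$$
On the other hand, by Jensen's inequality,
$$
e(r)^2\leq\fint_{\D_r}\fint_{\D_r}|Df(z')-Df(z)|^2\leq\frac{4}{\pi r^2}\sup_{|h|<2r}\|\Delta_hDf\|_{L^2(\D_r)}^2 .
$$
Hence, with $C_0=C_0(K,\delta)$,
\begin{equation}\label{excess}
e(r)\leq C_0\Bigl(\frac rs\Bigr)^\delta e(s)+C_0Lr^\alpha\,\frac sr\,m(s).
\end{equation}

\noindent{\em Step 2. Iteration.}\quad
Choose $\theta\in(0,\frac14]$ with $C_0\theta^{\delta-\gamma}\leq\frac12$, and put
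$$
r_j=\theta^jR,\qquad x_j=\theta^{-j\gamma}e(r_j),\qquad m_j=m(r_j),\qquad B=1+2C_0LR^\alpha/\theta .
$$
Since $\gamma\leq\alpha$, the estimate \eqref{excess} and the triangle inequality give, respectively,
$$
x_{j+1}\leq\tfrac12x_j+\tfrac12Bm_j,\qquad m_{j+1}\leq|A_{r_j}|+\theta^{-1}e(r_j)\leq m_j+\theta^{j\gamma-1}x_j .
$$
Thus $y_j=\max\{x_j,Bm_j\}$ satisfies $y_{j+1}\leq(1+B\theta^{j\gamma-1})\,y_j$. The product of these factors converges, so $y_j\leq Cy_0\leq Cm(R)$ for all $j$.

For $r_{j+1}<r\leq r_j$ we have $e(r)\leq2\theta^{-1}e(r_j)$ and $m(r)\leq\theta^{-1}m_j$. Therefore
$$
e(r)\leq C\Bigl(\frac rR\Bigr)^\gamma m(R),\qquad m(r)\leq Cm(R),\qquad 0<r\leq R.
$$
Here $m(R)\leq R^{-1}\|Df\|_{L^2(\D(\omega,2R))}$. The first inequality bounds the seminorm in \eqref{norm}, by \eqref{camp}. The second bounds $|Df(a)|$, on letting $r\to0$.
\end{proof}

\section{Non-vanishing of the Jacobian}\label{Jacsec}

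\noindent The only fact we need about quasiconformal maps is their local quasisymmetry, see \cite[Section 3.6]{AIM} or \cite[Theorem 11.14]{Hei}. Namely, there is $M=M(K)\geq2$ such that every $K$-quasiconformal map $f$ of $\D(a,2r)$ satisfies
$$
|f(x)-f(y')|\leq M|f(x)-f(y)|\quad\text{if } x,y,y'\in\D(a,r),\ |x-y'|\leq2|x-y|.
$$
Given $x\neq y$ and $\zeta$ in $\D(a,r)$, let $n\geq0$ be the least integer with $2^{-n}r\leq|x-y|$, so that $2^n\leq2r/|x-y|$. Applying the inequality along the points $x+2^{-j}(\zeta-x)$, $0\leq j\leq n$, we get $|f(x)-f(\zeta)|\leq M^{n+1}|f(x)-f(y)|$. With $N=\log_2M\geq1$, this is the familiar bound
\begin{equation}\label{qs}
|f(x)-f(y)|\geq c(K)\Bigl(\frac{|x-y|}{r}\Bigr)^N\diam f(\D(a,r)),\qquad x,y\in\D(a,r).
\end{equation}

In the rest of the paper $C$ and $c$ denote positive constants depending only on $K$ and $\alpha$. The following lemma is the key step.

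\begin{lem}\label{ratio}
There are $\beta,\varepsilon\in(0,1)$, depending only on $K$ and $\alpha$, with the following property. If $f$ is a homeomorphic $W^{1,2}_{\loc}$-solution of \eqref{eq} in $\D(a,\rho)$, and \eqref{H} holds there with $L\rho^\alpha\leq1$, then
$$
\left|\frac{f(a+2h)-f(a+h)}{f(a+h)-f(a)}-1\right|\leq C\Bigl(\frac{|h|}{\rho}\Bigr)^\beta\qquad\text{for } 0<|h|\leq\varepsilon\rho.
$$
\end{lem}

\begin{proof}
Passing to $f(a+\rho z)/\rho$, whose structure function is $\cH(a+\rho z,\xi)$, we may assume that $a=0$, $\rho=1$ and $L=1$. We look at $f$ on an intermediate scale $R$. Set
$$
t=|h|^{\alpha/N},\qquad R=|h|/t=|h|^{1-\alpha/N},\qquad \tau=h/R,
$$
so that $|\tau|=t$. Choose $\varepsilon$ so small that $t<\frac18$ and $R\leq\frac14$. Define
$$
g(z)=\frac{f(Rz)-f(0)}{\diam f(\D(0,2R))},\quad |z|<2,\qquad u(z)=g(z+\tau)-g(z),\quad |z|<1 .
$$
Then $|g|\leq1$ and $|g_{\zbar}|\leq k|g_z|$. By \eqref{qs} with $r=2R$, and by \eqref{incr} with $|h|^\alpha=t^N$, we have in $\D$
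\begin{equation}\label{u}
c\,t^N\leq|u|\leq1,\qquad |u_{\zbar}|\leq k|u_z|+2t^N|g_z| .
\end{equation}

We must compare $u(\tau)-u(0)$ with $u(0)$. A H\"older estimate for $u$ itself is too weak for this, since $|u(0)|$ may be as small as $ct^N$. Taking a root improves the lower bound and preserves the differential inequality.

Let $\delta=\frac1{2K}$ and fix an integer $m=m(K)\geq2N/\delta$. As $u$ is continuous and has no zeros in $\D$, it has a continuous root $w=u^{1/m}$ there. By the chain rule $w\in W^{1,2}(\D,\C)$, with $w_z=\frac{w}{mu}u_z$ and $w_{\zbar}=\frac{w}{mu}u_{\zbar}$. Hence \eqref{u} becomes
$$
c\,t^{\delta/2}\leq|w|\leq1,\qquad |w_{\zbar}|\leq k|w_z|+\frac{2t^N}{|u|}\,|g_z|\leq k|w_z|+C|g_z| .
$$
Corollary~\ref{holder} gives $|w(\tau)-w(0)|\leq Ct^\delta$, and therefore
$$
\left|\frac{w(\tau)}{w(0)}-1\right|\leq Ct^{\delta/2}.
$$
Raising the quotient to the power $m$, we obtain $|u(\tau)/u(0)-1|\leq Ct^{\delta/2}$. This is the claim, with $\beta=\alpha\delta/(2N)$.
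\end{proof}

\begin{proof}[Proof of Theorem~\ref{Jac}]
Let $z_0\in\Omega$. Take any $\rho>0$ such that $\D(z_0,2\rho)\subset\Omega$ and \eqref{H} holds in this disk with $L\rho^\alpha\leq1$. Let $\nu\in\{1,i\}$, and let $\kappa\in(0,\varepsilon]$ be a constant to be chosen. For $z\in\D(z_0,\rho)$ and $j\geq0$ put
$$
h_j=2^{-j}\kappa\rho\,\nu,\qquad q_j(z)=\frac{f(z+h_j)-f(z)}{|h_j|}.
$$
These functions are continuous, bounded and free of zeros. By Lemma~\ref{ratio}, for $j\geq1$,
$$
\left|\frac{q_{j-1}(z)}{q_j(z)}-1\right|=\frac12\left|\frac{f(z+2h_j)-f(z+h_j)}{f(z+h_j)-f(z)}-1\right|\leq C\,(2^{-j}\kappa)^\beta .
$$
Fix $\kappa=\kappa(K,\alpha)$ so small that the sum of the right-hand sides is at most $\frac12$. Then the products
$$
\frac{q_0}{q_n}=\prod_{j=1}^n\frac{q_{j-1}}{q_j}
$$
converge uniformly, and their moduli stay between $\frac12$ and $2$. Hence $q_n$ converges uniformly in $\D(z_0,\rho)$ to a continuous function of modulus at least $\frac12|q_0|$.

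As the $q_n$ are difference quotients, this limit is the distributional derivative $\partial_xf$ if $\nu=1$, and $\partial_yf$ if $\nu=i$. Thus $f$ is $C^1$. In particular, the distortion inequality $|Df|^2\leq KJ(z,f)$ holds at every point, and
\begin{equation}\label{lower}
J(z_0,f)\geq\frac{|\partial_xf(z_0)|^2}{K}\geq\frac1{4K}\left|\frac{f(z_0+\kappa\rho)-f(z_0)}{\kappa\rho}\right|^2>0 .
\end{equation}

Finally, let $\Omega=\C$, $f(0)=0$, $f(1)=1$ and $L=L(\D(0,2R_0))$. The radius
$$
\rho=\min\bigl\{R_0/2,\ (1+L)^{-1/\alpha}\bigr\}
$$
is admissible for every $z_0\in\D(0,R_0)$. The disk $\D(0,2R_0+2)$ contains the points $0$, $1$, $z_0$ and $z_0+\kappa\rho$, so its image has diameter at least $1$. Using \eqref{qs} in this disk, we deduce from \eqref{lower} that
$$
\inf_{z\in\D(0,R_0)}J(z,f)\geq c(K,\alpha)\,\frac{\rho^{2N-2}}{(1+R_0)^{2N}}>0 . \qedhere
$$
\end{proof}

\end{document}
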